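# Tunneling rates of strongly interacting N-fermion systems in a deep trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultracold fermions in a tilted one-dimensional trap form an open quantum system with tunable particle number and interaction strength. Their decay rate has been computed numerically for two particles, while larger systems have been described by models without error control. In this work we determine the decay width for any fixed number of particles and spin components in the limit of a deep trap. We prove a sum formula over decay channels whose error is exponentially small, uniformly from moderate attraction to arbitrarily strong repulsion. For the ground state we obtain the complete leading term, show that its coefficient never vanishes, and prove that the width governs the decay in time. Near fermionization the rate is an imaginary-time propagator of a spin chain, which we evaluate in closed form for three fermions.

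## 1 Introduction

A few atoms held behind an adjustable barrier are among the simplest systems in which interactions affect quantum decay. In the experiments of Refs. [18, 25], $^6$Li atoms with a contact interaction escape from the effectively one-dimensional potential

$$
pV_0\left(1-\frac{1}{1+(x/x_R)^2}\right)-\mu_BB'x .\tag{1}
$$

Forssén et al. [6, 17] computed the decay rate of two fermions in this trap, as a function of the coupling, by diagonalization in a Berggren basis. They observed that the resonance width agrees with the outgoing flux, and noted that the relation between width and lifetime is not automatic in a many-body system. Time-dependent simulations are available for two fermions [9] and for up to three bosons [5]. Rontani [21, 22] applied Bardeen's approximation [2] to two atoms. For three and four fermions near fermionization, Refs. [4, 18] model the rate by a spin overlap times a WKB factor.

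Widths are commonly expressed through overlap functions and their asymptotic normalization in nuclear physics [15, 19], and we borrow these ideas. Rigorous width asymptotics are known for a well in a smooth potential [7, 11]. Resonances in a constant field have been studied in the semiclassical limit [14], and exponential upper bounds on their widths are known for many-electron atoms [23]. These theorems do not give the width of a trapped system with a non-perturbative contact interaction.

In this Contribution we derive that width, including its prefactor, for every particle number. To our knowledge these are the first such formulas with proved error estimates. The linear term in Eq. (1) is not truncated, and the interaction is not regularized.

## 2 Method

*Single-particle problem.* We measure position and energy from the trap minimum and set $\hbar=m=\omega=1$, where $\omega$ is the frequency at the minimum. The potential becomes $V(x)=\lambda^2v(x/\lambda)$, where $\lambda$ is $x_R$ in oscillator lengths. The deep-trap limit is $\lambda\to\infty$ at fixed shape $v$. We use only three properties:

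1. $v$ is real on the real axis and holomorphic, with bounded derivative, in a strip around it.
2. $v(0)=v'(0)=0$ and $v''(0)=1$. There is $b>0$ with $v(b)=0$ and $v>0$ on $(-\infty,b)\setminus\{0\}$. Also $v(y)\to\infty$ as $y\to-\infty$.
3. $v'\le -c_0<0$ on $[b_0,\infty)$ for some $b_0<b$.

They hold for Eq. (1) whenever it has a well, that is, for $0<\mu_BB'x_R/(pV_0)<3\sqrt3/8$. We write $h=-\frac12\partial_x^2+V$ and $B=\lambda b$, and define

$$
d(x)=\Big|\int_0^x\!\sqrt{2V}\Big|,\qquad S=d(B),\qquad L=B\exp\int_0^b\Big(\frac1{\sqrt{2v(y)}}-\frac1y\Big)dy .\tag{2}
$$

Thus $S\propto\lambda^2$ and $L\propto\lambda$.

Let $A=\lambda a$, with $b/2<a<b$, be a matching point under the barrier. Let $u_\varepsilon$ be the solution of $hu=\varepsilon u$ that is outgoing at $+\infty$ and has $u_\varepsilon(A)=1$. Its conserved flux is the penetrability

$$
P(\varepsilon)=\operatorname{Im}u_\varepsilon'(A).\tag{3}
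$$

*Many-body problem.* We consider $N\ge2$ fermions, with $N_\sigma\ge1$ of them in spin component $\sigma$. The Hamiltonian

$$
H=\sum_{j}h(x_j)+g\sum_{i<j}\delta(x_i-x_j)\tag{4}
$$

acts on functions that are antisymmetric within each component. A resonance $E=E_r-i\Gamma_r/2$ is a pole of $\langle\psi|(H-z)^{-1}|\psi'\rangle$, continued from $\operatorname{Im}z>0$, for states supported in $x_j\le B/2$.

We locate the poles by a complex distortion of the coordinates [12, 14]. Let $\theta(x)$ be a smooth nondecreasing function of $x/\lambda$ that rises from 0 to 1 between $\lambda a_1$ and $\lambda a_2$, where $b_0<a_1<a_2<b$. The substitution $x\to x+i\theta(x)$, with $J=1+i\theta'$, gives

$$
\tilde H=\sum_j\tilde h(x_j)+g\sum_{i<j}\frac{\delta(x_i-x_j)}{J(x_i)},\qquad
\tilde h=-\tfrac12\partial J^{-2}\partial+V(x+i\theta)+\frac{J''}{4J^3}-\frac{5J'^2}{8J^4}.\tag{5}
$$

We show in Sec. 4 that the resonances are the eigenvalues of $\tilde H$.

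*Closed trap and decay channels.* Let $H^c$ be the Hamiltonian (4) with a hard wall at $B$. After one particle of spin $\sigma$ has left, the rest are described by the corresponding $(N-1)$-particle Hamiltonian $H'$, with a wall at $B/2$. Its real orthonormal eigenstates $\Phi_f$, with energies $E'_f$, are the daughter states. The label $f$ includes $\sigma$. The overlap function of a state $\Psi$ is

$$
\varphi_f(x)=\sqrt{N_\sigma}\int\Phi_f(\mathbf x')\,\Psi(x,\mathbf x')\,d\mathbf x',\tag{6}
$$

where $x$ belongs to a particle of spin $\sigma$. We call a channel *low* if $E'_f\le E_{\rm cut}=v_*\lambda^2/4$, where $v_*$ is the minimum of $v$ on $[b/8,b/2]$.

*Many-body tunneling rate.* Let $\Psi_{\rm res}$ be an eigenfunction of $\tilde H$, and let $Z$ be a real cutoff supported in the undistorted region. Multiplying the eigenvalue equation by $Z\Psi_{\rm res}^*$ and taking the imaginary part gives

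$$
\Gamma_r\int Z|\Psi_{\rm res}|^2=-\int\nabla Z\cdot\operatorname{Im}\big(\Psi_{\rm res}^*\nabla\Psi_{\rm res}\big).\tag{7}
$$

This is a smoothed form of the flux formula used in Ref. [6]. To evaluate it we will construct $\Psi_{\rm res}$ with an error much smaller than $e^{-S}$.

## 3 Results

The first result expresses every low-lying width through closed-trap data and the single-particle function $P$.

**Theorem 1.** *There are $a\in(b/2,b)$ and $c>0$, depending only on $v$, with the following property. Fix the $N_\sigma$ and numbers $g_0,\Lambda>0$. For large $\lambda$ and all $g\ge-g_0$, each level $E^c\le\Lambda$ of $H^c$ is paired with a resonance $E$ such that $|E-E^c|\le e^{-S}$. The pairing respects multiplicities and includes all resonances with $\operatorname{Re}E\le\Lambda-1$ and $\operatorname{Im}E\ge-1$. Uniformly in $g\ge-g_0$,*

$$
\Gamma_r=\sum_{f\ \rm low}|\varphi_f(A)|^2\,P(E^c-E'_f)+O\big(e^{-(2+c)S}\big).\tag{8}
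$$

*Here $\varphi_f$ belongs to a normalized combination $\Psi$ of eigenstates of $H^c$ with energies within $e^{-S/2}$ of $E^c$. If there is only one such eigenstate, $\Psi$ is that state.*

The theorem includes excited states. Processes other than one-particle emission contribute only to the error term.

For the ground state the sum can be evaluated. Let $\Psi^0$ be the ground state in the harmonic trap $V=x^2/2$ at coupling $g$. Let $\varphi^0_\sigma$ be its overlap function with the harmonic ground state that has one particle of spin $\sigma$ fewer. Let $\mu_\sigma$ be the energy of the first state minus that of the second.

**Theorem 2.** *For all $N_\sigma$ and every real $g$, the limit*

$$
C_\sigma=\lim_{x\to\infty}x^{1/2-\mu_\sigma}e^{x^2/2}\varphi^0_\sigma(x)\tag{9}
$$

*exists and is nonzero. As $\lambda\to\infty$, the ground-state resonance has width*

$$
\Gamma_r=\big(1+o(1)\big)\,e^{-2S}\sum_\sigma C_\sigma^2\,L^{2\mu_\sigma}.\tag{10}
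$$

*The ground state $\Psi$ of $H^c$, released into the open trap, satisfies*

$$
\sup_{t\ge0}\big|\langle\Psi|e^{-iHt}|\Psi\rangle-e^{-iEt}\big|=O(e^{-S/3}).\tag{11}
$$

For the ground state, Eq. (8) therefore has an exponentially small *relative* error, and the half-life is $\ln2/\Gamma_r$ to exponential accuracy. In Eq. (10) the trap enters only through the two integrals $S$ and $L$. The interaction enters only through $\mu_\sigma$ and $C_\sigma$, which do not depend on the shape of the barrier.

As an illustration, take the two fermions of Ref. [6]. The harmonic ground state is [3]

$$
\Psi^0=\pi^{-1/4}\mathcal N e^{-(x_1+x_2)^2/4}D_\nu(|x_1-x_2|),\qquad g=-2\sqrt2\,\frac{\Gamma(\frac{1-\nu}2)}{\Gamma(-\frac\nu2)},\qquad \nu<1,
$$

with energy $\nu+1$. Since $D_\nu(x)\sim x^\nu e^{-x^2/4}$, we have $\mu_\sigma=\nu+\frac12$ and $C_\sigma=\mathcal N$. The normalization integral [10, 7.711] gives

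$$
\Gamma_r\sim\frac4{\sqrt\pi}\,\frac{\Gamma(-\nu)}{\psi^{(0)}(\frac{1-\nu}2)-\psi^{(0)}(-\frac\nu2)}\,L^{2\nu+1}e^{-2S},\tag{12}
$$

where $\psi^{(0)}$ is the digamma function.

Equation (10) also fixes the attempt frequency in a WKB analysis. At energy $\mu>0$ the WKB transmission factor is asymptotic to $(2e/\mu)^\mu L^{2\mu}e^{-2S}$. The correct frequency is thus $C_\sigma^2(\mu_\sigma/2e)^{\mu_\sigma}$, whereas the experimental analysis used $\mu_\sigma/2\pi$ (see Ref. [9]). For one particle in the lowest level their ratio is $2\sqrt{\pi/e}\approx2.15$, which contains Furry's known correction $\sqrt{\pi/e}$ [8]. This is comparable to the factor of almost two reported in Refs. [6, 9].

We now let the repulsion grow with the trap depth, and use the following result for the harmonic trap [4, 24]. As $g\to\infty$, the lowest $N!/\prod N_\sigma!$ levels are $N^2/2-K/g+o(1/g)$, where $K$ runs over the eigenvalues of

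$$
\hat K_N=\sum_{i=1}^{N-1}\alpha_i^{(N)}\big(1-\hat P_{i,i+1}\big)\tag{13}
$$

at the given $N_\sigma$. Here $\hat P_{i,i+1}$ exchanges neighboring spins. With $\Psi_F$ the normalized Slater determinant of the lowest $N$ orbitals, $\alpha_i^{(N)}$ is $N!$ times the integral of $|\partial_i\Psi_F|^2$ over $x_1<\dots<x_i=x_{i+1}<\dots<x_N$. On $x_1<\dots<x_N$ the limiting states are proportional to $\Psi_F$ times an eigenvector $\chi$ of $\hat K_N$. All other levels lie at least $1-o(1)$ higher.

We call the resonances paired with these lowest levels the lowest multiplet, and set

$$
\gamma_N=\frac{2^{N-1}}{(N-1)!\sqrt\pi}\,L^{2N-1}e^{-2S}.\tag{14}
$$

This is the rate (10) for $N$ spin-polarized fermions.

**Theorem 3.** *Let $\lambda\to\infty$ and $g\to\infty$ with $(2\ln L)/g\to\tau\in[0,\infty)$. If $\tau=0$, every resonance of the lowest multiplet has $\Gamma_r/\gamma_N\to1$. If $\tau>0$ and $K$ is a simple eigenvalue of $\hat K_N$ with normalized eigenvector $\chi$, the corresponding resonance has*

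$$
\frac{\Gamma_r}{\gamma_N}\longrightarrow\big\langle\chi\big|\,e^{\tau(\hat K_{N-1}-K)}\,\big|\chi\big\rangle ,\tag{15}
$$

*where $\hat K_{N-1}$ acts on the first $N-1$ spins.*

The energies fermionize when $g\gg1$, but the rates do so on the larger scale $g\sim\ln L$. The case $\tau=0$ has no upper restriction on $g$, so it includes multiplets whose splittings are smaller than their widths.

For $(N_\uparrow,N_\downarrow)=(2,1)$ we have $\alpha^{(2)}=\sqrt{2/\pi}$ and $\alpha^{(3)}_1=\alpha^{(3)}_2=\alpha=27/(8\sqrt{2\pi})$. The antiferromagnetic, intermediate and ferromagnetic states have $K=3\alpha,\alpha,0$. By reflection symmetry, the first two spins form a singlet with probability $K/4\alpha$. Hence

$$
\frac{\Gamma_{\rm AFM}}{\gamma_3}\to e^{-3\alpha\tau}\,\frac{1+3e^{2\alpha^{(2)}\tau}}4,\qquad
\frac{\Gamma_{\rm IM}}{\gamma_3}\to e^{-\alpha\tau}\,\frac{3+e^{2\alpha^{(2)}\tau}}4,\qquad
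\frac{\Gamma_{\rm FM}}{\gamma_3}\to1 .\tag{16}
$$

## 4 Asymptotic convergence

This section contains the proofs. Constants $C$ are independent of $\lambda$ and of $g\ge-g_0$. We write $X\preceq Y$ if $X\le C_\eta e^{\eta S}Y$ for every $\eta>0$. This notation absorbs powers of $\lambda$ and factors $e^{O(\lambda)}$.

The one-dimensional trace inequality gives

$$
g\sum_{i<j}\langle\psi|\delta(x_i-x_j)|\psi\rangle\ge-\tfrac14\|\nabla\psi\|^2-C\|\psi\|^2 .\tag{17}
$$

On $[0,B]$ the function $d(x)$ is bounded above and below by multiples of $x^2$. We can therefore choose $\kappa\in(0,1)$, depending only on $v$, such that on this interval

$$
d(x/4)\ge2\kappa\, d(x),\qquad 3\kappa V(x)\le \tfrac12E_{\rm cut},\qquad \kappa S\le\tfrac18\sqrt{v_*}\,\lambda B .\tag{18}
$$

Next take $a$ close to $b$, and then $c$ small, so that the first condition below holds. The other two define $A'$ and $\rho$:

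$$
\frac{1+3c}{1+\kappa}S<d(A)<(1-5c)S,\qquad d(A')=(1-c)S,\qquad \rho=e^{-(1+3c)S}.\tag{19}
$$

Note that $d(A)/S>1/2$. We choose $a_1>A'/\lambda$. Finally, $\xi$ denotes a smooth nonincreasing function equal to 1 on $(-\infty,\frac14]$ and to 0 on $[\frac13,\infty)$.

*Single-particle estimates.* For $-2E_{\rm cut}\le\varepsilon\le C$, the equation $hu=\varepsilon u$ has one simple turning point $B_\varepsilon$ in $[A,\infty)$. Put $q=\sqrt{2(V-\varepsilon)}$. We use the standard turning-point asymptotics with error bounds [20, Chs. 6, 11, 13]. With a suitable phase, the outgoing solution of unit flux is

$$
\hat u_\varepsilon(x)=q^{-1/2}\exp\Big(\int_x^{B_\varepsilon}q\Big)\big(1+O(x^{-2})\big),\tag{20}
$$

and $\hat u_\varepsilon'/\hat u_\varepsilon=-q(1+O(x^{-2}))$. This holds uniformly on $[A,A']$. For bounded $\varepsilon$ it holds on $[R,A']$, with $R$ large and fixed. The error-control integral converges at infinity because $v'$ and $v''$ are bounded and $-v$ grows linearly. It follows that

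$$
|u_\varepsilon|+|u_\varepsilon'|\preceq e^{d(A)-d(x)}\ \text{ on }[A,A'],\qquad P(\varepsilon)=|\hat u_\varepsilon(A)|^{-2}\preceq e^{2d(A)-2S}.\tag{21}
$$

The outgoing asymptotic form at $+\infty$ remains valid for $0\le\operatorname{Im}x\le1$. The distorted solution $\tilde u_\varepsilon=J^{1/2}u_\varepsilon(x+i\theta)$ thus decays like $|q|^{-1/2}e^{-|q|}$ and is square integrable.

*Decay in the closed trap.* Let $\Psi$ be a normalized eigenstate of $H^c$ with energy $E^c\le\Lambda+3$. We claim that for each $\eta\in(0,1)$,

$$
\big\|e^{W}(|\Psi|+|\nabla\Psi|)\big\|\le C_\eta,\qquad W=(1-\eta)\sum_jd(x_j).\tag{22}
$$

Following Agmon [1], test the eigenvalue equation with $e^{2W}\Psi$, first truncating $W$ to make it bounded. With $\psi=e^W\Psi$, Eq. (17) gives

$$
\tfrac14\|\nabla\psi\|^2+\eta\int\sum_jV(x_j)|\psi|^2\le C\|\psi\|^2 .
$$

By Hardy's inequality at the wall, half of the gradient term controls $\frac1{32}\int\sum_j(B-x_j)^{-2}|\psi|^2$. For large $R$ and $\lambda$, the function $\eta V+\frac1{32}(B-x)^{-2}$ exceeds $2C$ when $|x|\ge R$. The part of the right side outside the cube $[-R,R]^N$ can therefore be absorbed, and $W$ is bounded on that cube. Since $|\nabla W|^2\le2\sum_j V(x_j)$, Eq. (22) follows.

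The same bound holds at bounded energy for $H'$, and for the harmonic trap with $d=x^2/2$. We also have $|V-x^2/2|\le C|x|^3/\lambda$. After a cutoff at $|x_j|\approx B/4$, an eigenstate of a closed-trap problem therefore solves the harmonic one up to $O(1/\lambda)$ in norm, and conversely. By the min-max principle, levels below any fixed bound differ from their harmonic values by $O(1/\lambda)$, uniformly in $g$. In particular their number is bounded.

For a general low daughter state we use another weight $W$. It is a function of $\max_i x'_i$ that rises from zero with slope $\sqrt{v_*}\lambda$ between $B/8$ and $B/4$, and is constant elsewhere. Where $\max_i x_i'\ge B/8$, we have $\sum_i V(x_i')-\frac12|\nabla W|^2-E_f'\ge v_*\lambda^2/4$. The same argument and Eq. (18) give

$$
\|\Phi_f\|_{H^1(\max_i x_i'\ge B/4)}\preceq e^{-\kappa S}.\tag{23}
$$

By Eq. (17), $H'\ge\sum_i(-\frac14\partial_i^2+V)-C$. The number of low channels is thus at most a power of $\lambda$, and sums over them do not affect estimates written with $\preceq$.

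*Channel equations.* For $x>0$ let $\Theta=\xi(1/x)\prod_i\xi(x_i'/x)$, and let $F_f$ be the overlap function (6) of $\Theta\Psi$. On the support of $\Theta$ the particle at $x$ meets no other particle, and the others do not reach $B/2$. Hence

$$
(h-\varepsilon_f)F_f=s_f,\qquad \varepsilon_f=E^c-E_f',\tag{24}
$$

where $s_f$ is the overlap function of $-\nabla\Theta\cdot\nabla\Psi-\frac12(\Delta\Theta)\Psi$. The coupling does not appear in this source, which keeps the estimates uniform as $g\to\infty$.

Where $\Theta\ne1$, either $x\le4$ or some $x_i'\ge x/4$. Equations (18) and (22), with Bessel's inequality, give

$$
\sum_f\big\|e^{(1+\kappa)d}s_f\big\|^2\le C.\tag{25}
$$

The same weighted bound holds for $(1-\Theta)\Psi$ and its gradient on $x>0$.

If $f$ is not low, test Eq. (24) with $e^{2(1+\kappa)d}F_f$, which vanishes at $0$ and $B$. The effective potential $V-(1+\kappa)^2V-\varepsilon_f$ is at least $E_{\rm cut}/2-E^c$, by Eq. (18). Therefore

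$$
\sum_{f\ \rm not\ low}\big\|e^{(1+\kappa)d}(|F_f|+|F_f'|)\big\|^2\le C.\tag{26}
$$

*The distorted Hamiltonian.* The domain of $\tilde H$ consists of all $U\in L^2\cap H^1_{\rm loc}$ with $\tilde HU\in L^2$. The potential grows at most linearly, so the local energy estimate gives $\|\nabla U\|_{L^2(|\mathbf x|\le\ell)}=O(\sqrt\ell)$. Cutoffs of $U$ on the scale $\ell\to\infty$ then converge in graph norm. It suffices to prove estimates for compactly supported $U$.

We have

$$
\operatorname{Im}J^{-2}=-2\theta'/|J|^4,\qquad \operatorname{Im}J^{-1}=-\theta'/|J|^2,\qquad \operatorname{Im}V(x+i\theta)\le-c_0\lambda\theta/2 .
$$

The last two terms of $\tilde h$ are $O(\lambda^{-3})$. For $g\ge0$ the interaction has nonpositive imaginary part. For $-g_0\le g<0$ we use

$$
\int\theta'(x_i)\,\delta(x_i-x_j)|U|^2\le\int\big|\partial_i\big(\theta'(x_i)|U|^2\big)\big|\le\eta\int\theta'(x_i)|\partial_iU|^2+\frac{C_\eta}\lambda\|U\|^2
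$$

and absorb the first term on the right in the kinetic term. In both cases

$$
-\operatorname{Im}\langle U|\tilde H|U\rangle\ge\frac{c_0\lambda}2\int\sum_j\theta(x_j)|U|^2-\frac C\lambda\|U\|^2 .\tag{27}
$$

Fix $a_3\in(a_2,b)$. For $x\le\lambda a_3$, the real parts of $J^{-1}$, $J^{-2}$ and $V(x+i\theta)$ equal their undistorted values up to a factor $1+O(\lambda^{-2})$. For $U$ supported in this region, Eq. (17) gives

$$
\operatorname{Re}\langle U|\tilde H|U\rangle\ge(1-C\lambda^{-2})\langle U|H^c|U\rangle-C\lambda^{-2}\|U\|^2 .\tag{28}
$$

Let $\Pi$ project on the eigenstates $\Psi_n$ of $H^c$ with energies $E_n\le\Lambda+3$. Choose a constant $M>0$ with $H^c+M\Pi\ge\Lambda+3$. We claim that

$$
\|U\|\le C\|(\tilde H+M\Pi-z)U\|\quad\text{for } z\in\mathcal D=\{\operatorname{Re}z<\Lambda+1,\ \operatorname{Im}z>-2\}.\tag{29}
$$

Call the vector on the right $r$, and let $\|U\|_{\rm out}$ be the norm on $\max_j x_j\ge\lambda a_2$. Equation (27) gives

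$$
\|U\|_{\rm out}^2\le C\lambda^{-1}\big(\|r\|\|U\|+\|U\|^2\big).
$$

Let $Z_1$ be a product of cutoffs that fall from 1 to 0 between $\lambda a_2$ and $\lambda a_3$, where $J=1$. The real part of $\langle Z_1^2U|r\rangle$ and Eq. (28) give

$$
\|Z_1U\|^2\le\|r\|\|U\|+C\|U\|\|U\|_{\rm out}+C\lambda^{-2}\|U\|^2 .
$$

Adding these two inequalities proves Eq. (29).

The same proof applies to one particle on $(A,\infty)$, now with $M=0$, because the lowest Dirichlet level on $(A,B)$ tends to infinity. Thus

$$
\|U\|_{L^2(A,\infty)}\le C\|(\tilde h-\varepsilon)U\|_{L^2(A,\infty)}\quad\text{if }U(A)=0,\ \varepsilon\le C.\tag{30}
$$

Estimate (29) also holds in large cubes with Dirichlet conditions. There the resolvent is compact, so the operator is invertible. A weak limit of these solutions shows that $\tilde H+M\Pi-z$ is invertible on the whole space.

To relate $\tilde H$ to $H$, fix $\lambda$ and use the distortion $x+\zeta\theta(x)$, with $|\zeta|\le2$ and $\operatorname{Im}\zeta\ge0$. As in Eq. (27), the imaginary part of the Hamiltonian is bounded above. Take $\operatorname{Im}z$ large and $\psi,\psi'$ supported in the undistorted region. The resolvent matrix elements in cubes are holomorphic in $\zeta$ and uniformly bounded. For real $\zeta$ the distortion is a change of variables, so they tend to $\langle\psi|(H-z)^{-1}|\psi'\rangle$ as the cube grows. By the two-constants theorem they have the same limit at $\zeta=i$. Hence $\langle\psi|(\tilde H-z)^{-1}|\psi'\rangle$ is the required continuation.

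*Approximate Gamow states.* We now attach outgoing waves to a closed-trap eigenstate $\Psi=\Psi_n$. Write $\xi_j=\xi(x_j-A)$ and $\Omega_j=\prod_{i\ne j}\xi(x_i/B)$, and set

$$
U_n=\Psi\prod_j\xi_j+\sum_j(1-\xi_j)\,\Omega_jY_j,\qquad
Y_j=\frac{\pm1}{\sqrt{N_\sigma}}\sum_{f\ \rm low}F_f(A)\,\tilde u_{\varepsilon_f}(x_j)\,\Phi_f(\mathbf x').\tag{31}
$$

The sum in $Y_j$ runs over the channels for the spin $\sigma$ of particle $j$, and the sign is fixed by antisymmetry. We claim that

$$
\|U_n-\Psi_n\|\le e^{-S/2},\qquad\|(\tilde H-E_n)U_n\|\le\rho .\tag{32}
$$

Equation (22) gives $|F_f(x)|\preceq e^{-d(x)}$ on $[A,A']$. Equation (30), applied to $(1-\xi_j)\tilde u_\varepsilon$, gives $\|\tilde u_\varepsilon\|_{L^2(A,\infty)}\preceq1$. Together with Eq. (22), these prove the first claim. For the second,

$$
(\tilde H-E_n)U_n=\sum_j[h_j,\xi_j]\Big(\Psi\prod_{i\ne j}\xi_i-\Omega_jY_j\Big)+\sum_j(1-\xi_j)[H',\Omega_j]Y_j .\tag{33}
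$$

By Eq. (23), the last sum is $\preceq e^{-d(A)-\kappa S}$.

Each term of the first sum is supported in a slab $A\le x_j\le A+1$ and involves at most one derivative, $\partial_j$. There we may replace $\Psi\prod_{i\ne j}\xi_i$ by $\Theta\Psi$, discard the channels that are not low, and replace $\Omega_j$ by 1. By Eqs. (22), (26) and (23), each step costs $\preceq e^{-(1+\kappa)d(A)}$.

It remains to bound $D_f=F_f-F_f(A)u_{\varepsilon_f}$ in the low channels. On $[A,A']$ it satisfies

$$
(h-\varepsilon_f)D_f=s_f,\qquad D_f(A)=0,\qquad |D_f(A')|\preceq e^{-d(A')}.
$$

Write $D_f$ as the solution with zero boundary values plus $D_f(A')p_f$, where $p_f$ is the homogeneous solution with $p_f(A)=0$ and $p_f(A')=1$. Since $V-\varepsilon_f\ge1$ on this interval, the first part has $H^1$ norm at most $C\|s_f\|_{L^2(A,A')}\preceq e^{-(1+\kappa)d(A)}$. Comparison with the supersolution $e^{(1-\eta)(d(x)-d(A'))}$, and then the equation for $p_f$, gives $|p_f|+|p_f'|\preceq e^{d(A)-d(A')}$ on the slab.

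The residual is thus $\preceq e^{-(1+\kappa)d(A)}+e^{d(A)-2d(A')}$. By Eq. (19) this is less than $\rho$, which proves Eq. (32).

*Proof of Theorem 1.* Let $\tilde\Pi$ be the orthogonal projection on the span of the $U_n$. Since $\|\tilde\Pi-\Pi\|\to0$, the operator $T(z)=\tilde H+M\tilde\Pi-z$ has a uniformly bounded inverse on $\mathcal D$. By Eq. (32),

$$
T^{-1}U_n=\frac{U_n}{E_n+M-z}+O(\rho).
$$

We have $\tilde H-z=T(1-MT^{-1}\tilde\Pi)$. The eigenvalues of $\tilde H$ in $\mathcal D$, with multiplicity, are therefore the zeros of the determinant of the finite matrix

$$
1-M\tilde\Pi T^{-1}\tilde\Pi=\operatorname{diag}\Big(\frac{E_n-z}{E_n+M-z}\Big)+O(\rho).
$$

Rouché's theorem pairs them with the levels $E_n$, at distance $O(\rho)$.

Let $E$ be paired with $E^c$. An eigenfunction obeys $\Psi_{\rm res}=MT^{-1}\tilde\Pi\Psi_{\rm res}$. Normalize it so that $\tilde\Pi\Psi_{\rm res}=\sum_n\beta_nU_n$ with $\sum_n|\beta_n|^2=1$. Then

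$$
(E_n-E^c)\beta_n=O(\rho),\qquad\Psi_{\rm res}=\sum_n\beta_nU_n+O(\rho).\tag{34}
$$

Every eigenfunction is thus concentrated in the well. Since $\tilde H$ is complex symmetric, the same holds for its adjoint. Each eigenvalue is therefore a pole of some matrix element between trapped states, and so a resonance.

The image under $\tilde H$ of the remainder in Eq. (34) is also $O(\rho)$. By Eq. (17) and the local energy estimate, its gradient is $\preceq\rho$ on $\max_j x_j\le A'$.

Now use Eq. (7) with $Z=\prod_j\xi(x_j-A'+1)$. Its left side is $\Gamma_r(1+O(e^{-S/2}))$. On the support of $\partial_jZ$ we have $U_n=\Omega_jY_j$, and we again replace $\Omega_j$ by 1. Equation (30), applied to $\tilde u_\varepsilon-\tilde u_{\varepsilon'}$, shows that this difference is $\preceq|\varepsilon-\varepsilon'|$ in norm. By the differential equation, so is its derivative on $[A'-1,A']$. The first relation in Eq. (34) then allows us to replace every $E_n$ by $E^c$.

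On the support of $\partial_jZ$, including the derivative $\partial_j$ and up to an error $\preceq\rho$, we obtain

$$
\Psi_{\rm res}=\frac{\pm1}{\sqrt{N_\sigma}}\sum_{f\ \rm low}F_f(A)\,u_{E^c-E_f'}(x_j)\,\Phi_f(\mathbf x'),
$$

where $F_f$ now belongs to $\Psi=\sum_n\beta_n\Psi_n$. This expression is $\preceq e^{-d(A')}$, so the error in the flux is $\preceq\rho\, e^{-d(A')}=e^{-(2+2c)S}$. By orthonormality of the $\Phi_f$, the main term summed over $j$ is $\sum_f|F_f(A)|^2P(E^c-E'_f)$.

Finally, $|\varphi_f(A)-F_f(A)|\preceq e^{-(1+\kappa)d(A)}$. By Eq. (21), replacing $F_f$ by $\varphi_f$ costs $\preceq e^{-2S-\kappa d(A)}$, and $\kappa d(A)>8cS$. Components with $|E_n-E^c|>e^{-S/2}$ have $\beta_n=O(e^{-S/2})$ and may be dropped. This proves Eq. (8). ∎

*The harmonic limit.* For bounded $\varepsilon$ and $R\le x\le A'$, expansion of $q$ in $\varepsilon$ gives

$$
\int_x^{B_\varepsilon}q=S-d(x)-\varepsilon\int_x^B\frac{dx'}{\sqrt{2V}}+O(x^{-2}+\lambda^{-1}).
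$$

The $\lambda^{-1}$ term comes from the neighborhood of the turning point. The last integral is $\ln(L/x)+O(x/\lambda)$. By Eq. (20), the real solution $w_\varepsilon=e^{-S}L^\varepsilon\operatorname{Re}\hat u_\varepsilon$ therefore satisfies

$$
w_\varepsilon(x)=x^{\varepsilon-1/2}e^{-d(x)+O(x^{-2}+x/\lambda)},\qquad
P(\varepsilon)=\frac{e^{-2S}L^{2\varepsilon}}{w_\varepsilon(A)^2}\big(1+O(\lambda^{-2})\big).\tag{35}
$$

Let $\Psi$ be the state in Theorem 1, and consider a channel with bounded $\varepsilon_f$. Write $w=w_{\varepsilon_f}$ and $\mathcal W=F_f'w-F_fw'$. If $\Psi$ combines several levels, the source in Eq. (24) gains terms with coefficients $(E_n-E^c)\beta_n=O(\rho)$. These preserve Eq. (25), by Eq. (22). In all cases

$$
(F_f/w)'=w^{-2}\Big[\mathcal W(A')+2\int_x^{A'}s_fw\Big].
$$

Here $|\mathcal W(A')|\preceq e^{-2d(A')}$, and by Eq. (25) the integral is $O(e^{-(2+\kappa/2)d(x)})$. Integrating from $x$ to $A$,

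$$
\Big|\frac{F_f(A)}{w(A)}-\frac{F_f(x)}{w(x)}\Big|\le Ce^{-\kappa d(x)/4}+o(1).\tag{36}
$$

In particular, $F_f(A)/w(A)$ is bounded.

By Eq. (22), $\Psi$ and $\Phi_f$ converge in $L^2$ along subsequences. Then $F_f\to F_f^0$ locally uniformly, and we may assume $\varepsilon_f\to\varepsilon^0_f$. Letting first $\lambda\to\infty$ and then $x\to\infty$ in Eq. (36) shows that both limits in

$$
\lim_{\lambda\to\infty}\frac{F_f(A)}{w(A)}=\lim_{x\to\infty}x^{1/2-\varepsilon_f^0}e^{x^2/2}F_f^0(x)\equiv C_f
$$

exist and agree. The bound on $(1-\Theta)\Psi$ lets us omit $\Theta$ in the second limit.

For a fixed $k>0$, the low channels with $\varepsilon_f\le-k$ can be treated together. Let $\bar F$ and $\bar s$ be the $\ell^2$ norms of $F_f(x)$ and $s_f(x)$ over these channels. Equation (24) and the Cauchy–Schwarz inequality give $\bar F''\ge2(V+k)\bar F-2\bar s$ as distributions. The Wronskian argument, now as an upper bound, yields $\bar F(A)\le C_kw_{-k}(A)$. Moreover, $P(\varepsilon_f)\le CP(-k)$ by Eq. (20). For every fixed $k$, therefore,

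$$
\Gamma_re^{2S}=\sum_{\varepsilon_f>-k}\big(|C_f|^2+o(1)\big)L^{2\varepsilon_f}+O(L^{-2k}),\tag{37}
$$

where the number of terms is bounded.

*Proof of Theorem 2.* At finite $g$ a harmonic ground state is nondegenerate. It has a strict sign in the chamber where the coordinates within each component are ordered [16]. The usual proof applies to contact interactions as follows. The modulus of a minimizer in the chamber is again a minimizer. In each sector of total ordering it is positive or identically zero, by the maximum principle. It cannot vanish in just one of two adjacent sectors, since Hopf's lemma would then contradict the contact condition at finite $g$.

The ground states of $H^c$ and $H'$ thus converge to their harmonic counterparts, with gaps bounded below. Excited daughter states are suppressed in Eq. (37) by a power of $L$. For the daughter ground states, $\varepsilon_f=\mu_\sigma+O(1/\lambda)$, and $L^{O(1/\lambda)}\to1$. Equation (10) follows once we show that $C_\sigma\neq0$.

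Suppose that $C_\sigma=0$. Then Eq. (36) gives

$$
|F^0_\sigma(x)|\le Cx^{\mu_\sigma-1/2}e^{-(1+\kappa/4)x^2/2}.
$$

On the support of $\Theta$, $x$ is the largest coordinate. The product of $\Psi^0$ and the daughter ground state therefore has one sign there. Take a small closed ball $\mathcal B$ in the daughter chamber that avoids all coincidences $x_i'=x_j'$. For large $x$, and a suitable sign of $\Psi^0$,

$$
|F^0_\sigma(x)|\ge C^{-1}\int_{\mathcal B}\Psi^0(x,\mathbf x')\,d\mathbf x'.
$$

On $[R,\infty)\times\mathcal B$, with $R$ large, $\Psi^0$ is a positive solution of the non-interacting equation, and the potential exceeds the energy. Let $e_{\mathcal B}\ge0$ be the lowest Dirichlet eigenfunction of the Laplacian on $\mathcal B$. The harmonic Hamiltonian minus the energy multiplies $e^{-(1+\eta)x^2/2}e_{\mathcal B}$ by $-(2\eta+\eta^2)x^2/2+O(1)$. This function is thus a subsolution for large $R$.

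By the maximum principle, $\Psi^0$ dominates a positive multiple of it. Hence $|F_\sigma^0(x)|\ge C_\eta^{-1}e^{-(1+\eta)x^2/2}$, which is a contradiction for $\eta<\kappa/4$. This proves Eqs. (9) and (10).

For Eq. (11) we use a spectral argument in the spirit of Ref. [13]. Let $\psi$ be $\Psi\prod_j\xi_j$, normalized. Both $\psi-\Psi$ and $(\tilde H-E)\psi$ are $O(e^{-S/2})$. On a small fixed circle around $E^c$ the resolvent of $\tilde H$ is bounded, by the proof of Theorem 1. On this circle,

$$
G(z)\equiv\langle\psi|(\tilde H-z)^{-1}|\psi\rangle=\frac1{E-z}+O(e^{-S/2}).
$$

The only singularity inside is the simple pole at $E$. Throughout the disc, therefore,

$$
G(z)=\frac{1+O(e^{-S/2})}{E-z}+O(e^{-S/2}).
$$

On the real diameter, the spectral measure of $\psi$ for $H$ has density $\pi^{-1}\operatorname{Im}G$. This differs in $L^1$ from the Lorentzian of width $\Gamma_r$ by $O(e^{-S/2}\ln(1/\Gamma_r))$, which is $O(Se^{-S/2})$ by Eq. (10). The Lorentzian has mass $1-O(\Gamma_r)$ on this diameter. Both measures have total mass one, so their total variation distance on the real line is also $O(Se^{-S/2})$. Fourier transformation gives Eq. (11). ∎

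*Proof of Theorem 3.* We apply Eq. (37) along an arbitrary convergent subsequence. The state $\Psi$ tends to a fermionized state with a normalized spin vector $\chi$. For each $\sigma$, the daughter states of the lowest multiplet tend to fermionized states whose spin vectors $\chi_f$ form an orthonormal basis.

When one coordinate $x$ tends to infinity, the Slater determinant is dominated by the term in which that particle occupies the highest orbital. Its cofactor is the daughter determinant, and the particle carries the last spin of the chain. The tail of the highest orbital gives

$$
|C_f|^2=\frac{2^{N-1}}{(N-1)!\sqrt\pi}\,\big|\langle\chi_f\otimes\sigma|\chi\rangle\big|^2 .
$$

All other channels have $\varepsilon_f\le N-\frac32+o(1)$ and are negligible.

If $\tau=0$, we have $\varepsilon_f=N-\frac12+O(1/g+1/\lambda)$, so $L^{2\varepsilon_f}\sim L^{2N-1}$. Completeness of the vectors $\chi_f\otimes\sigma$ gives $\Gamma_r\sim\gamma_N$ for any $\chi$.

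If $\tau>0$, then $g/\lambda\to0$. The anharmonic error $O(1/\lambda)$ is small compared with the separation, of order $1/g$, between harmonic levels with different $K$. By the spectral theorem, $\chi$ and $\chi_f$ are then eigenvectors of $\hat K_N$ and $\hat K_{N-1}$, with eigenvalues $K$ and $K_f$. Consequently

$$
\varepsilon_f=N-\tfrac12+\frac{K_f-K}{g}+o(1/g),\qquad L^{2\varepsilon_f}\sim L^{2N-1}e^{\tau(K_f-K)}.
$$

Summing over $f$ gives Eq. (15). In both cases the limit is independent of the subsequence. ∎

## 5 Concluding remarks

We have obtained the tunneling rate of any fixed number of interacting fermions in a deep tilted trap. The channel sum (8) is accurate up to an exponentially small error. Its leading term for the ground state is set by the tail coefficient $C_\sigma$ of the overlap function. The simplified rate formula of Ref. [21] uses the norm of that function instead. Theorem 3 derives the spin-overlap structure assumed in Refs. [4, 18] and supplies its absolute normalization.

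The results are asymptotic in the trap depth, with constants that depend on $N$. They do not certify a numerical accuracy for the shallow traps of Ref. [25], where direct calculations [6, 9] remain necessary. They also exclude attraction so strong that the binding energy is comparable to the barrier height. Emission of pairs or larger clusters would then have to be added to Eq. (8).
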